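\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gd}{\mathcal G_{d,g}}
\newcommand{\Gbar}{\overline{\mathcal G}_{d,g}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Balanced Picard stacks as quotient stacks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melo's theorem that the stack of balanced line bundles of degree $d$ on quasistable curves of genus $g$ is the quotient by $GL(d-g+1)$ of the locus of connected GIT-semistable curves in the Hilbert scheme. The proof works for $d>4(2g-2)$ in any characteristic. It does not assume the Gieseker--Caporaso description of that locus.
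\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stack $\Gbar$ of balanced line bundles of degree $d$ on quasistable curves of genus $g\ge 2$, and its substack $\Gd$ where the curve is stable. Let $H_d$ be the locus of connected GIT-semistable curves of degree $d$ and genus $g$ in $\PP^r$, $r=d-g$, and let $H_d^{st}\subset H_d$ be the locus of Deligne--Mumford stable curves. Melo proved in \cite[Section 3]{melo} that, for $d\gg0$,
$$\Gbar\cong[H_d/GL(r+1)]\qquad\text{and}\qquad \Gd\cong[H_d^{st}/GL(r+1)].$$
Our aim is to reach these isomorphisms by a shorter route.

Almost all of their difficulty lies in a statement which \cite{melo} quotes: the points of $H_d$ are exactly the quasistable curves embedded by the complete linear system of a balanced line bundle. One inclusion goes back to Mumford \cite{mum} and Gieseker \cite{gie}. The other, that every balanced curve is GIT-semistable, is due to Caporaso \cite{cap}. Her method, extended to $d>4(2g-2)$ in \cite{bfmv}, takes the GIT-semistable limit of a smoothing and relates it to the given curve through a study of multidegree classes and orbit closures. Li and Wang \cite{lw} gave another proof, for Chow points and $d\gg 0$. They check the Hilbert--Mumford criterion by means of Newton polygons, a reduction to special one-parameter subgroups and linear programming.

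Our main observation is that the semistable limit does not have to be identified. It is enough to show that an invariant which is nonzero at the limit is nonzero at the given curve. The two orders of vanishing differ by an intersection number on a surface, and the Basic Inequality gives its sign. This is done in section \ref{sufficient}. The principle that semistable models minimize a height is known: see Cornalba--Harris \cite{ch}, Zhang \cite{zhang} and, closest to our use of it, Wang--Xu \cite[Section 2]{wx}. The link between multidegrees and the quadratic form of the dual graph goes back to Oda--Seshadri \cite{os}. We have not seen Caporaso's theorem derived from these ideas before.

In section \ref{necessary} we prove the first inclusion. The test weights, the constant $8/7$ and the use of Clifford's inequality come from \cite[Section 3]{mum} and \cite{gie}. We shorten the argument by treating cusps, tacnodes and subcurves with a single estimate, a crude form of the Newton polygon formula in \cite[Section 2]{lw}.

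Finally, in section \ref{modular} we deduce the isomorphisms (Theorem \ref{main}). Like \cite{melo}, we use the correspondence between vector bundles and principal bundles. We only need one forgetful functor, so no curve or line bundle has to be descended along a principal bundle.

The only result on the GIT of curves that we assume is the classical stability of \emph{smooth} curves, on which \cite{gie} and \cite{cap} also rely.

\subsection{Preliminaries and notation}

We work over an algebraically closed field $k$ of any characteristic. Unless otherwise stated, $g\ge2$ and $d>4(2g-2)$. Put
$$N=r+1=d-g+1,\qquad P(n)=dn-g+1,$$
$$\mu=\frac dN<\frac87,\qquad \nu=\frac d{2g-2}>4.$$

Let $X$ be a connected projective nodal curve with a line bundle $L$. A \emph{subcurve} $Z$ is a nonempty union of components, possibly disconnected or equal to $X$. Let $Z'$ be the union of the remaining components, and set
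$$k_Z=\sharp(Z\cap Z'),\qquad w_Z=\deg_Z\omega_X,\qquad d_Z=\deg_ZL.$$
The sections of $\omega_X$ that vanish on $Z'$ form the sheaf $\omega_Z$. Hence
\begin{equation}\label{chi}
\deg\omega_Z=w_Z-k_Z,\qquad 2\chi(L|_Z)=2d_Z+k_Z-w_Z.
\end{equation}

Suppose that $X$ has genus $g$. A component $E$ with $w_E\le0$ is smooth and rational. It is either a \emph{rational tail} ($k_E=1$, $w_E=-1$) or \emph{exceptional} ($k_E=2$, $w_E=0$). The curve is \emph{stable} if it has no components of either kind. It is \emph{quasistable} if it has no rational tails and its exceptional components are pairwise disjoint.

\subsection{Balanced line bundles on quasistable curves}

\begin{defi}
A line bundle $L$ of degree $d$ on a quasistable curve of genus $g$ is \emph{balanced} if it has degree $1$ on each exceptional component and every subcurve $Z$ satisfies the Basic Inequality
\begin{equation}\label{basic}
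|d_Z-\nu w_Z|\le k_Z/2.
\end{equation}
\end{defi}

The numbers $d_Z,w_Z,k_Z$ are additive over the connected components of $Z$. So it is equivalent to impose \eqref{basic} on connected proper subcurves, as in \cite{melo}. The following lemma is standard, and the argument is that of \cite{cfhr}.

\begin{lem}\label{ample}
A balanced line bundle $L$ is very ample, and $H^1(L^n)=0$ for all $n\ge1$.
\end{lem}

\begin{proof}
Every subcurve satisfies $d_Z+k_Z-w_Z\ge3$. If $w_Z\ge1$ this follows from \eqref{basic}. If $w_Z=0$, it holds because $Z$ is a disjoint union of exceptional components.

Let $T\subset X$ be a subscheme of length at most $2$. If $H^1(I_TL)\neq0$, duality gives a nonzero map $I_TL\to\omega_X$. Its image is supported on a subcurve $Z$, lies in $\omega_Z$, and is isomorphic to the image of $I_TL$ in $L|_Z$. Comparing Euler characteristics gives $d_Z-2\le w_Z-k_Z$, a contradiction. So $L$ is very ample and $H^1(L)=0$. A general section of $L^{n-1}$ embeds $L$ in $L^n$ with cokernel of finite length, so $H^1(L^n)=0$.
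\end{proof}

\subsection{The semistable locus of the Hilbert scheme}\label{git}

Let $V=H^0(\PP^r,\OO(1))$, and let $\Hilb$ parametrize subschemes $X\subset\PP^r$ with Hilbert polynomial $P$. We write $L=\OO_X(1)$, and call the embedding \emph{complete} if $V\to H^0(X,L)$ is bijective. For large $m$, $\Hilb$ carries the very ample $SL(V)$-linearized line bundle $\Lambda_m$ with fibers $\det H^0(X,L^m)$. GIT-(semi)stability always refers to $\Lambda_m$.

A \emph{weighted basis} is a basis $x_0,\dots,x_r$ of $V$ with integer weights $\rho_0,\dots,\rho_r$. Put $|\rho|=\sum\rho_i$. For large $n$, let $W(n)$ be the least total weight of a set of monomials of degree $n$ forming a basis of $H^0(X,L^n)$. We use three classical facts.

\begin{enumerate}
\item[(A)] \emph{Numerical criterion} (\cite[Section 4.B]{hm}). If $X$ is GIT-semistable, then $W(m)\le mP(m)|\rho|/N$ for every weighted basis.
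\item[(B)] \emph{Smooth curves} (\cite[Theorem 4.34]{hm}; see also \cite{gie} and \cite[Theorem 4.15]{mum}). If $d\ge2g+1$ and $m$ is large in terms of $d$ and $g$, every completely embedded smooth connected curve in $\Hilb$ is GIT-stable.
\item[(C)] \emph{Semistable replacement} (\cite[Lemma 5.3]{mum}). Let $R=k[[t]]$, $K=k((t))$, and let $h\in\Hilb(K)$ be GIT-stable. After a finite extension of $K$, there is $\gamma\in SL(V\otimes K)$ such that $\gamma h$ extends to an $R$-point of the semistable locus.
\end{enumerate}

Fix any $m$ large enough for (B) and for Lemma \ref{uniform} below. The same $m$ then works over every algebraically closed extension of $k$.

We denote by $H_d$ the locus of connected GIT-semistable subschemes. These are reduced by Proposition \ref{nec}. So $H_d$ is the open subscheme of the semistable locus where $h^0(\OO_X)=1$. Stable curves form an open subscheme $H_d^{st}\subset H_d$.

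\section{Geometric description of GIT-semistable curves}\label{necessary}

\subsection{Estimates for weights}

All weights will lie in $\{0,\dots,4\}$. Given $X$ and a weighted basis, put
$$e=\liminf_{n\to\infty}\ 2W(n)/n^2.$$

\begin{lem}\label{uniform}
If $m$ is large in terms of $d$ and $g$, then every GIT-semistable $X$ and every such weighted basis satisfy
\begin{equation}\label{hm}
e\le2\mu|\rho|.
\end{equation}
\end{lem}

\begin{proof}
Order the monomials of each degree by weight, breaking ties lexicographically. The monomials outside the initial ideal of $X$ form a basis of least weight. Let $n_0$ be the Gotzmann number of $P$. In degrees $n\ge n_0$ the initial ideal agrees with its saturation, since both have codimension $P(n)$, and so it is generated there by monomials of degree $n_0$. Hence only finitely many pairs $(\rho,W|_{n\ge n_0})$ occur as $X$ and the basis vary. Each pair violating \eqref{hm} violates (A) for all large $m$. Take $m$ beyond these finitely many bounds.
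\end{proof}

Let $X\in\Hilb$ be connected. For a component $Y$ of the normalization of $X_{\rm red}$ and a point $p\in Y$, put $d_Y=\deg_YL$ and
$$b_Y=\min\{\rho_i: x_i|_Y\ne0\},\qquad a_p=\min_i(\rho_i+\ord_px_i)-b_Y .$$
Then $0\le a_p\le 4-b_Y$. A coordinate which realizes $b_Y$ vanishes to order at least $a_p$ at each $p$, so $\sum_{p\in Y}a_p\le d_Y$.

\begin{lem}\label{estimate}
\begin{enumerate}
\item[(i)] If $x_1,\dots,x_r$ vanish at $z\in X$ and $\rho=(1,0,\dots,0)$, then $e\ge\mult_zX$.
\item[(ii)] For every weighted basis,
$e\ge\sum_Y\big(2b_Yd_Y+\sum_{p\in Y}a_p^2\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_j\subset H^0(X,L^n)$ be spanned by the monomials of weight at most $j$. A monomial basis has at least $\codim F_j$ elements of weight greater than $j$. Thus
$$W(n)\ge\sum_{0\le j<4n}\codim F_j.$$

(i) Forms of degree $n$ surject onto $\OO_{X,z}/\mathfrak m_z^{n-j}$ for $0\le j<n$, and $F_j$ maps to zero. This quotient has length $(n-j)\mult_zX+O(1)$. Now sum over $j$.

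(ii) For large $n$, the cokernel of $H^0(X,L^n)\to\bigoplus_YH^0(Y,L^n)$ has bounded dimension, by Serre vanishing. So
$$\codim F_j\ge\sum_Y\codim(F_j|_Y)-O(1).$$
If $j<nb_Y$, then $F_j|_Y=0$, which has codimension $nd_Y-O(1)$. If $j=nb_Y+i$ with $i\ge0$, then $F_j|_Y$ vanishes on the divisor $\sum_p\max(na_p-i,0)\,p$. This divisor has degree at most $nd_Y$. By Riemann--Roch, the number of conditions it imposes is at least its degree minus the genus of $Y$. Summing over $j$, we see that $Y$ contributes at least $n^2b_Yd_Y+\frac{n^2}2\sum_pa_p^2-O(n)$.
\end{proof}

\subsection{Singularities and multidegrees}

\begin{prop}\label{nec}
A connected GIT-semistable $X$ is quasistable and completely embedded, and $L$ is balanced.
\end{prop}

\begin{proof}
Put $C=X_{\rm red}$.

\smallskip
\emph{Step 1: $C$ spans $\PP^r$.} Otherwise we may assume that $x_0^s=0$ on $X$ for some $s$. For $\rho=(0,1,\dots,1)$ we get $W(n)\ge(n-s)P(n)$. Then $e\ge2d>2\mu(N-1)$, contradicting \eqref{hm}.

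\smallskip
\emph{Step 2: $X$ is generically reduced.} By Lemma \ref{estimate}(i) and \eqref{hm}, every point of $X$ has multiplicity at most $2$. Multiplicity is additive on the cycle of $X$, so a multiple component meets no other component and must be all of $C$. Then $C$ is integral of degree at most $d/2$, and Step 1 gives $r\le d/2$. This is false, since $d>2g$.

\smallskip
\emph{Step 3: $C$ is nodal.} A double point which is not a node has either one branch of multiplicity $2$, or two smooth branches with the same tangent line.

In the first case let $p\in Y$ be the branch. The image of $Y$ is singular, so $d_Y\ge3$. No linear form has order $1$ at $p$, so there is a basis whose orders at $p$ are at least $0,2,3,4,\dots,4$. Take $\rho=(4,2,1,0,\dots,0)$. In Lemma \ref{estimate}(ii), the component $Y$ contributes at least
$$6b_Y+(4-b_Y)^2=15+(b_Y-1)^2.$$
If $b_Y=1$, the coordinates of weight $0$ vanish on $Y$, so $C$ is reducible by Step 1. Some point $q$ of another component $Y_1$ then maps into the image of $Y$. We have $b_{Y_1}+a_q\ge1$, so $Y_1$ contributes at least $1$. In all cases $e\ge16>14\mu$, contradicting \eqref{hm}.

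In the second case let $x_2,\dots,x_r$ define the tangent line $\ell$, let $x_1$ vanish at the double point, and take $\rho=(2,1,0,\dots,0)$. Both branches $p\in Y$ have $a_p+b_Y\ge2$. If $Y\neq\ell$, then $b_Y=0$ and the branch contributes $4$. If $Y=\ell$, which happens for at most one branch, then $b_Y=1$ and the contribution is $2+1$. So $e\ge7>6\mu$, again contradicting \eqref{hm}.

\smallskip
\emph{Step 4: an inequality for subcurves.} For a subcurve $Z\subset C$, let $n_Z$ be the rank of $V\to H^0(L|_Z)$. Let $\widehat Z\supset Z$ be the union of the components lying in the linear span of $Z$, so that $n_{\widehat Z}=n_Z$. Give weight $0$ to a basis of the linear forms vanishing on $Z$, and complete it by $n_Z$ forms of weight $1$. Then $b_Y=1$ on $\widehat Z$ and $b_Y=0$ elsewhere. At each of the $k_{\widehat Z}$ nodes joining $\widehat Z$ to the rest of $C$, the outer branch has $a_p=1$. Hence
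\begin{equation}\label{span}
2d_{\widehat Z}+k_{\widehat Z}\le2\mu\, n_Z.
\end{equation}

\smallskip
\emph{Step 5: $H^1(C,L)=0$.} Otherwise $\omega_C\otimes L^{-1}$ has a nonzero section. Let $Z$ be a connected component of its support, of arithmetic genus $g_Z$. We obtain a section of $Q=\omega_Z\otimes L^{-1}$ with finitely many zeros. Together with a linear form which is nonzero at these points, it gives an exact Koszul complex
$$0\to\OO_Z\to L|_Z\oplus Q\to\omega_Z\to0.$$
So $h^0(L|_Z)+h^0(Q)\le g_Z+1$, while $h^0(L|_Z)-h^0(Q)=d_Z+1-g_Z$. Adding, we get $2n_Z\le d_Z+2$. Now \eqref{span} gives $2d_Z<\frac87(d_Z+2)$, that is, $d_Z\le2$. Thus $Z$ is a line or a reduced conic, and $\deg Q=-2-d_Z<0$. This is impossible for a line bundle having a section with finitely many zeros.

\smallskip
\emph{Step 6: $X=C$ and the embedding is complete.} By Step 2 the nilradical of $\OO_X$ has finite length $l$. Steps 1 and 5 give
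$$N\le h^0(C,L)=\chi(C,L)=N-l.$$
So $l=0$, and the injection $V\to H^0(X,L)$ is bijective.

\smallskip
\emph{Step 7: $X$ is quasistable and $L$ is balanced.} Each $L|_Z$ is a quotient of $L$, so $H^1(L|_Z)=0$. By \eqref{chi},
\begin{equation}\label{rank}
2n_Z+w_Z\le2d_Z+k_Z.
\end{equation}
Applying this to $\widehat Z$ and using \eqref{span}, we find
\begin{equation}\label{omega}
w_{\widehat Z}\le2(\mu-1)n_Z=(2g-2)\,n_Z/N.
\end{equation}
Suppose that $E$ is a rational tail. A nonzero section of $L|_E$ vanishing at the node extends by zero to $X$, so $E$ is not in the span of $Z=E'$. Then $w_{\widehat Z}=w_Z=2g-1$, contradicting \eqref{omega}.

Therefore $\omega_X$ has nonnegative degree on every component, and $w_Z\le w_{\widehat Z}$ for all $Z$. Since $N/(g-1)=2\nu-1$, inequality \eqref{omega} yields $(2\nu-1)w_Z\le2n_Z$. Then \eqref{rank} gives $d_Z\ge\nu w_Z-k_Z/2$. The same bound for $Z'$ is the other half of \eqref{basic}.

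Finally, let $Z$ be an exceptional component, or the union of two that meet. Then $w_Z=0$ and $k_Z\le2$, so $d_Z\le1$. As $L$ is ample, exceptional components have degree $1$ and are disjoint.
\end{proof}

\section{GIT-semistability of balanced curves}\label{sufficient}

Let $R=k[[t]]$ and $K=k((t))$. For two $R$-lattices $M,M'$ in a $K$-vector space, define the integer $[M':M]$ by $\det M'=t^{-[M':M]}\det M$. When $M\subset M'$, it is the length of $M'/M$.

\begin{lem}\label{compare}
Let $(\X,\LL)$ and $(\X',\LL')$ be flat projective curves over $R$ with line bundles, having the same smooth generic fiber $(X_K,L_K)$. Suppose that both closed fibers are quasistable of genus $g$, with balanced line bundles of degree $d$. For $n\ge1$ put
$$\delta(n)=[H^0(\X',\LL'^n):H^0(\X,\LL^n)].$$
If $\delta(1)=0$, then $\delta(n)\ge0$ for all $n\geq 1$.
\end{lem}

\begin{proof}
The singularities of the two surfaces are rational double points $xy=t^a$. Their minimal resolutions insert chains of rational curves at nodes of the closed fibers. Pullback to these resolutions preserves the relative dualizing sheaf $\omega$ and the cohomology of line bundles. Neither resolution contains a $(-1)$-curve, since $\omega$ has nonnegative degree on all components. So both are the minimal regular model $\Y$ of $X_K$ (see \cite[Sections 9.3 and 10.3]{liu}).

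Pull everything back to $\Y$, and let $Y_0=\sum C_i$ be its closed fiber. Then $\LL'=\LL(D)$ for some divisor $D=\sum c_iC_i$, compatibly with the identification over $K$. Put
$$\alpha=D\cdot\LL+\tfrac12D^2,\qquad\beta=\tfrac12D\cdot\omega.$$
We claim that
\begin{equation}\label{key}
\delta(n)=\alpha n^2-\beta n\qquad\text{and}\qquad\alpha\le2\nu\beta.
\end{equation}
This will prove the lemma. Indeed, $\delta(1)=0$ gives $\alpha=\beta$. Then $\beta\ge0$ because $2\nu>1$, and $\delta(n)=\beta(n^2-n)\ge0$.

We prove \eqref{key} without assuming $\delta(1)=0$. Adding $Y_0$ to $D$ multiplies the lattice $H^0(\LL'^n)$ by $t^{-n}$. So it adds $nP(n)$ to both sides of the equality, and it adds $d$ to both sides of the inequality. We may therefore assume that $D$ is effective.

By Lemma \ref{ample}, $H^1(\LL^n)=H^1(\LL'^n)=0$. Riemann--Roch and adjunction on the curve $nD$ then give the equality:
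$$\delta(n)=\chi(\LL'^n|_{nD})=n^2D\cdot(\LL+D)-\tfrac12\,nD\cdot(nD+\omega)=\alpha n^2-\beta n.$$

For the inequality, note that $\LL$ still satisfies \eqref{basic} on $Y_0$. Indeed, take a subcurve $Z$ of $Y_0$, discard its contracted components and map the rest to $\X$. This preserves $d_Z$ and $w_Z$, and does not increase $k_Z$. Now write $D=\sum_{j\ge1}Z_j$, where $Z_j=\sum_{c_i\ge j}C_i$. Then
$$\sum_jk_{Z_j}=\sum_{i<l}|c_i-c_l|\,C_i\cdot C_l\le\sum_{i<l}(c_i-c_l)^2\,C_i\cdot C_l=-D^2.$$
Summing $d_{Z_j}\le\nu w_{Z_j}+k_{Z_j}/2$ over $j$, we get $D\cdot\LL\le\nu D\cdot\omega-\frac12D^2$. This says $\alpha\le2\nu\beta$.
\end{proof}

\begin{prop}\label{suf}
A quasistable curve $X\subset\PP^r$ completely embedded by a balanced line bundle is GIT-semistable.
\end{prop}

\begin{proof}
Nodal curves are smoothable, so $X$ is the closed fiber of a flat projective curve $\X$ over $R$ with smooth generic fiber. Since $H^2(\OO_X)=0$, the bundle $L$ extends to a line bundle $\LL$ on $\X$. Since $H^1(L)=0$, the embedding extends to $\X\subset\PP^r_R$.

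The generic fiber is GIT-stable by (B). By (C), after a finite extension of $K$ there is $\gamma\in SL(V\otimes K)$ such that the closure $\X'\subset\PP^r_R$ of $\gamma\X_K$ has a GIT-semistable closed fiber $X'$. This fiber is connected by Zariski's connectedness theorem, so Proposition \ref{nec} applies to it.

Let $\LL'=\OO_{\X'}(1)$, and identify the two polarized generic fibers by $\gamma$. Both closed fibers are completely embedded, so the lattices $H^0(\LL)$ and $H^0(\LL')$ differ by a matrix of determinant $1$. Thus $\delta(1)=0$, and Lemma \ref{compare} gives
$$A:=\det H^0(\X,\LL^m)\ \subset\ A':=\det H^0(\X',\LL'^m).$$
These are the pullbacks of $\Lambda_m$ by the two $R$-points of $\Hilb$.

Choose an invariant section $\sigma$ of some $\Lambda_m^{\otimes q}$, $q>0$, with $\sigma(X')\ne0$. By invariance, its two pullbacks are the same element of $A^{\otimes q}\otimes K$. This element generates $A'^{\otimes q}$ and lies in the submodule $A^{\otimes q}$. Hence it generates $A^{\otimes q}$, which means that $\sigma(X)\ne0$.
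\end{proof}

\section{Modular description of the quotient stacks}\label{modular}

\begin{defi}[\cite{melo}]
An object of $\Gbar$ over a $k$-scheme $S$ is a flat projective morphism $f:\X\to S$ with a line bundle $\LL$ on $\X$, such that every geometric fiber is a quasistable curve of genus $g$ with a balanced line bundle of degree $d$. An arrow is a cartesian square of families together with an isomorphism between the first line bundle and the pullback of the second. Families of stable curves form the full subcategory $\Gd$.
\end{defi}

\begin{teo}\label{main}
For $g\ge2$ and $d>4(2g-2)$ there are isomorphisms
$$[H_d/GL(r+1)]\cong\Gbar,\qquad[H_d^{st}/GL(r+1)]\cong\Gd.$$
\end{teo}

\begin{proof}
A principal $GL(r+1)$-bundle on $S$ is the frame bundle of a vector bundle $\E$ of rank $N$. An equivariant map from it to $\Hilb$ is an $S$-flat closed subscheme of $\PP(\E)$ with Hilbert polynomial $P$, as one sees on a Zariski cover trivializing $\E$. Thus $[\Hilb/GL(r+1)]$ is the category of data
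$$(f:\X\to S,\ \LL,\ u:\E\to f_*\LL),$$
where $(f,\LL)$ is a flat projective family with Hilbert polynomial $P$, and $u$ defines a closed immersion $\X\to\PP(\E)$.

Since $H_d$ is open, membership in $[H_d/GL(r+1)]$ is tested on geometric fibers. By Propositions \ref{nec} and \ref{suf}, it means that $(f,\LL)$ lies in $\Gbar$ and that all maps $\E_s\to H^0(\X_s,\LL_s)$ are bijective.

For any $(f,\LL)$ in $\Gbar$, Lemma \ref{ample} shows that $f_*\LL$ is locally free of rank $N$, commutes with base change, and embeds $\X$ in $\PP(f_*\LL)$. So the conditions on $u$ say just that it is an isomorphism. Such a pair $(\E,u)$ exists and is unique up to a unique isomorphism. Forgetting it is therefore an equivalence $[H_d/GL(r+1)]\to\Gbar$ of fibered categories. It does not change the curve, so it restricts to the second equivalence.
\end{proof}

\begin{cor}
For every integer $d$, the categories $\Gbar$ and $\Gd$ are Artin stacks of finite type, and stabilization maps $\Gbar$ onto $\overline{\mathcal M}_g$.
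\end{cor}

\begin{proof}
Tensoring with $\omega_f$ identifies $\Gbar$ with $\overline{\mathcal G}_{d+2g-2,g}$. So we may assume that $d>4(2g-2)$ and apply Theorem \ref{main}. For surjectivity, smooth a given stable curve over $R$ and embed the generic fiber completely in degree $d$. By (B), (C) and Proposition \ref{nec}, it has a balanced quasistable limit after a finite base change. The stable model of this limit is the given curve, by uniqueness of stable reduction.
\end{proof}

\begin{rem}
The bound on $d$ is the one in \cite[Theorem A]{bfmv}, and it is sharp: for $g\ge3$ and $d=4(2g-2)$ there are GIT-semistable cuspidal curves \cite[Theorem B]{bfmv}. Connectedness, which in \cite{melo} is part of the convention on curves, must be included in the definition of $H_d$. Disconnected GIT-semistable curves exist whenever $\gcd(d,g-1)>1$; see the introduction of \cite{bfmv}.
\end{rem}

\begin{thebibliography}{99}

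\bibitem{bfmv} G. Bini, F. Felici, M. Melo, F. Viviani, \emph{Geometric invariant theory for polarized curves}, Lecture Notes in Math. 2122, Springer, 2014; arXiv:1109.6908.

\bibitem{cap} L. Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994), 589--660.

\bibitem{cfhr} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem{ch} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 455--475.

\bibitem{gie} D. Gieseker, \emph{Lectures on moduli of curves}, Tata Inst. Fund. Res. Lectures on Math. and Phys. 69, Springer, 1982.

\bibitem{hm} J. Harris, I. Morrison, \emph{Moduli of curves}, Graduate Texts in Math. 187, Springer, 1998.

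\bibitem{lw} J. Li, X. Wang, \emph{Hilbert--Mumford criterion for nodal curves}, Compos. Math. 151 (2015), 2076--2130; arXiv:1108.1727.

\bibitem{liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{melo} M. Melo, \emph{Compactified Picard stacks over $\overline{\mathcal M}_g$}, Math. Z. 263 (2009), 939--957; arXiv:0710.3008.

\bibitem{mum} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) 23 (1977), 39--110.

\bibitem{os} T. Oda, C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem{wx} X. Wang, C. Xu, \emph{Nonexistence of asymptotic GIT compactification}, Duke Math. J. 163 (2014), 2217--2241; arXiv:1212.0173.

\bibitem{zhang} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996), 77--105.

\end{thebibliography}

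\end{document}
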